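\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref,enumerate,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\ph}{\boldsymbol{\varphi}}
\newcommand{\AAA}{\boldsymbol{A}}
\newcommand{\DD}{\boldsymbol{D}}
\newcommand{\RR}{\boldsymbol{R}}
\newcommand{\SSS}{\boldsymbol{S}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dsig}{\,\mathrm{d}\sigma}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
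\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of local well-posedness for shear-thinning fluids with a concentration-dependent power-law index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the generalized Navier--Stokes equations on the three-dimensional torus, with a power-law index $p(c)$ determined by the solution $c$ of a convection-diffusion equation. Choi, Kang and Ko proved that this system has a local-in-time strong solution when $\frac75<p^-\le p(\cdot)\le p^+\le2$. We give a short, self-contained proof of their theorem. The concentration is controlled pointwise by a linear heat kernel estimate, the velocity estimate is closed by one interpolation inequality, and a time delay decouples the approximate equations. The same estimates give uniqueness with no further restriction on $p^+$, and they apply in two dimensions whenever $1<p^-\le p^+\le2$.
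\end{abstract}

\noindent\textbf{Keywords:} Shear-thinning fluid, variable power-law index, synovial fluid, strong solution, heat semigroup, method of steps

\smallskip
\noindent\textbf{AMS Classification:} 76D03, 35Q35, 76A05

\section{Introduction}

This paper concerns strong solutions of a model for an incompressible fluid whose rheology is governed by a dissolved chemical. The velocity $\vv$, the pressure $\pi$ and the concentration $c$ satisfy
\begin{align}
\pa_t\vv+(\vv\cdot\nabla)\vv-\dv\SSS(c,\DD\vv)&=-\nabla\pi+\ff,\label{mom}\\
\dv\vv&=0,\\
\pa_tc+\dv(c\vv)-\Delta c&=0\label{con}
\end{align}
in $Q_T=\Omega\times I$, where $\Omega=\R^3/\mathbb Z^3$ and $I=[0,T]$. The force $\ff$ and the initial values $\vv(0)=\vv_0$, $c(0)=c_0$ are given. With $\DD\vv=\frac12(\nabla\vv+(\nabla\vv)^\top)$ and a constant $\nu_0>0$, the stress is
\[
\SSS(c,\DD\vv)=2\nu_0\,(1+|\DD\vv|^2)^{\frac{p(c)-2}{2}}\DD\vv .
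\]
The index $p:\R\to\R$ is Lipschitz continuous and, except in Section~\ref{sec:2D}, satisfies
\begin{equation}\label{range}
\tfrac75<p^-\le p(\cdot)\le p^+\le2 .
\end{equation}

For a constant index, the theory of weak solutions goes back to Ladyzhenskaya and Lions; see \cite{MNRR} for an account and \cite{DRW} for the range $p>\frac{2d}{d+2}$ in dimension $d$. Local strong solutions on the three-dimensional torus were obtained for $\frac75<p\le2$ by Diening and R\r{u}\v{z}i\v{c}ka \cite{DR}. Their method also covers a prescribed Lipschitz index (see \cite[Chap.~5]{Diening}), and it was extended to degenerate stresses in \cite{BDR}.

A concentration-dependent index was proposed in \cite{HMPR} to describe synovial fluid. Steady flows were analyzed in \cite{BP,ABK}, unsteady weak solutions in \cite{Ko}, and global strong solutions for $p^-\ge\frac{d+2}{2}$ in \cite{CKK24}. The shear-thinning range \eqref{range} was reached by Choi, Kang and Ko \cite{CKK}, who proved local existence, and also uniqueness provided $p^+<\frac{2p^--2}{2-p^-}p^-$. Theirs is the only proof of this result that we know. It combines several lemmas quoted from \cite{DR} with a nonlinear Gr\"onwall inequality for four norms of $(\vv,c)$, and it passes to the limit successively in two Galerkin parameters and a mollification parameter.

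Our purpose is to give a simpler proof, which rests on three observations.
\begin{enumerate}[(i)]
\item \emph{The concentration need not enter the energy estimate.} Duhamel's formula gives $|\nabla c|\le K$ and $|\pa_tc|\le Kt^{-\alpha}$ with $\alpha<\frac12$. The terms produced by differentiating $p(c)$, which are the main new difficulty in \cite{CKK}, are then bounded by a fixed integrable function of time.
\item \emph{One interpolation inequality closes the velocity estimate.} We propagate the $L^s$-norm of $\DD\vv$ for $s=\min\{p^-+1,\frac52\}$ and integrate $\int_\Omega\pa_t\vv\cdot\Delta\vv\dx$ by parts. The three moments of $\DD\vv$ that appear all have order between $s$ and $s+1$, and are estimated together.
\item \emph{A time delay decouples the equations.} The approximate solutions are obtained by solving alternately a linear equation and an ordinary differential equation. The initial concentration is not regularized, and there is only one passage to the limit.
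\end{enumerate}
The framework of the velocity estimate is due to \cite{Diening,DR}: the two test functions, the two weighted energies, the evolution of an $L^s$-norm of $\DD\vv$, and the weighted H\"older inequality in Lemma~\ref{lem:conv}. The delay is borrowed from the retarded mollification of Caffarelli, Kohn and Nirenberg \cite{CKN}, and the time-weighted semigroup estimates are of the classical kind found in \cite{Henry}. No result of these works or of \cite{CKK} is assumed below.

Section~\ref{sec:prelim} contains three elementary lemmas and the main theorems. In Section~\ref{sec:gal} we construct and estimate the approximate solutions. Existence is proved in Section~\ref{sec:limit} and uniqueness in Section~\ref{sec:unique}. Section~\ref{sec:2D} treats the two-dimensional problem, and Section~\ref{sec:conc} closes with some comments.

\section{Preliminaries and main results}\label{sec:prelim}

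We write $\|\cdot\|_r$ and $\|\cdot\|_{k,r}$ for the norms of $L^r(\Omega)$ and $W^{k,r}(\Omega)$, and $(\cdot,\cdot)$ for the $L^2$-product. The space $W^{k,r}_{\rm div}(\Omega)$ is the closure of the smooth, divergence-free, mean-zero fields. As in \cite{CKK}, velocities and forces have zero spatial mean. A \emph{strong solution} is one for which all terms in \eqref{mom}--\eqref{con} are integrable functions, the equations hold a.e., and $\vv$, $c$ are continuous in time with values in $L^2(\Omega)$ and take the initial values. We fix
\[
q\in(3,4],\qquad \alpha:=\frac3{2q}<\frac12,\qquad s:=\min\Big\{p^-+1,\frac52\Big\}>\frac{12}5 .
\]
Constants $C$ may depend on the \emph{data} $\nu_0,p,q,T,\vv_0,c_0,\ff$; any further dependence is indicated.

Besides the Sobolev, Rellich and Aubin--Lions theorems, we use the following textbook facts (see, e.g., \cite{MNRR,Henry}). For $1<r<\infty$ we have Korn's inequality $\|\uu\|_{1,r}\le C\|\DD\uu\|_r$ for mean-zero $\uu$, and the elliptic estimate $\|z\|_{2,r}\le C(\|\Delta z\|_r+\|z\|_r)$. Ehrling's lemma states that $\|\cdot\|_Y\le\e\|\cdot\|_X+C_\e\|\cdot\|_Z$ on $X$ whenever $X\hookrightarrow\hookrightarrow Y\hookrightarrow Z$ are Banach spaces. The heat semigroup satisfies
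\begin{equation}\label{heat}
\|\nabla^je^{t\Delta}z\|_r\le Ct^{-\frac j2-\frac32(\frac1\ell-\frac1r)}\|z\|_\ell\qquad(j=0,1,\quad1\le\ell\le r\le\infty,\quad0<t\le T).
\end{equation}

For a matrix $\AAA$, put $\jb\AAA=(1+|\AAA|^2)^{1/2}$ and $\Sig(\rho,\AAA)=2\nu_0\jb\AAA^{\rho-2}\AAA$. Thus $\Sig$ is smooth and $\SSS(c,\AAA)=\Sig(p(c),\AAA)$. Our first lemma will be applied to derivatives in space, in time, and along a segment joining two solutions.

\begin{lemma}\label{lem:stress}
Let $\rho\in[p^-,2]$ and $\AAA$ be functions of one real variable, and let $\kappa=\nu_0(p^--1)$. Wherever $\rho'$ and $\AAA'$ exist, the derivative $\Sig'$ of $\Sig(\rho,\AAA)$ satisfies
\begin{align}
\Sig':\AAA'&\ge\kappa\jb\AAA^{p^--2}|\AAA'|^2-C|\rho'|^2\jb\AAA^{\frac{12}5},\label{coer}\\
|\Sig'|&\le C|\AAA'|+C|\rho'|\jb\AAA^{\frac65}.\label{growth}
\end{align}
\end{lemma}

\begin{proof}
Differentiation gives
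\[
\Sig'=2\nu_0\jb\AAA^{\rho-2}\Big(\AAA'+(\rho-2)\frac{\AAA:\AAA'}{\jb\AAA^2}\AAA+\rho'\log\jb\AAA\,\AAA\Big),
\]
which implies \eqref{growth}. By Young's inequality,
\[
\Sig':\AAA'\ge\jb\AAA^{\rho-2}\big(2\kappa|\AAA'|^2-2\nu_0|\rho'|\jb\AAA\log\jb\AAA\,|\AAA'|\big)\ge\kappa\jb\AAA^{\rho-2}|\AAA'|^2-C|\rho'|^2\jb\AAA^{\rho}\log^2\jb\AAA .
\]
Since $p^-\le\rho\le2<\frac{12}5$, this proves \eqref{coer}.
\end{proof}

The second lemma takes care of the linearized convective term.

\begin{lemma}\label{lem:conv}
Let $\omega\ge1$ and $\|\omega\|_{12/5}\le N$. For all $\e>0$ and $\uu\in W^{1,12/5}_{\rm div}(\Omega)$,
\[
\int_\Omega\omega|\uu|^2\dx\le\e\int_\Omega\omega^{p^--2}|\DD\uu|^2\dx+C(\e,N)\|\uu\|_2^2 .
\]
\end{lemma}

\begin{proof}
Define $r$ by $\frac1r=\frac12+\frac5{24}(2-p^-)$. H\"older's inequality gives
\[
\int_\Omega\omega|\uu|^2\dx\le N\|\uu\|_{24/7}^2,\qquad\|\DD\uu\|_r^2\le N^{2-p^-}\int_\Omega\omega^{p^--2}|\DD\uu|^2\dx .
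\]
Since $p^->\frac75$, we have $r>\frac85$, so $W^{1,r}(\Omega)$ embeds compactly in $L^{24/7}(\Omega)$. Ehrling's lemma and Korn's inequality finish the proof.
\end{proof}

The third lemma is a linear parabolic estimate. Note first that $e^{-x}\le x^{-1/4}$ for $x>0$, and hence
\begin{equation}\label{weight}
t^a\int_0^t(t-\sigma)^{-\frac58}e^{-\mu(t-\sigma)}\sigma^{-a}\dsig\le C\mu^{-\frac14}\qquad(0\le a\le\tfrac12,\quad\mu>0,\quad0<t\le T).
\end{equation}

\begin{lemma}\label{lem:lin}
Let $0<\tau\le T$, $\|\bb\|_{L^\infty(0,\tau;L^{12})}\le N$ and $g\in L^\infty(0,\tau;L^2)$. If $z\in C([0,\tau];L^2)\cap L^\infty(Q_\tau)$ solves $\pa_tz+\dv(z\bb)-\Delta z=g$ in the sense of distributions, then
\[
\|z(t)\|_q+t^\alpha\|z(t)\|_\infty\le C(N)\big(\|z(0)\|_q+\|g\|_{L^\infty(0,t;L^2)}\big)\qquad(0<t\le\tau).
\]
\end{lemma}

\begin{proof}
It suffices to treat $t=\tau$. Let $(r,a)$ be either $(q,0)$ or $(\infty,\alpha)$. In Duhamel's formula for $z$, apply \eqref{heat} to $z(0)$ with $\ell=q$, to $g$ with $\ell=2$, and to $z\bb$ with $\frac1\ell=\frac1r+\frac1{12}$. The singularity in front of $g$ is at worst $(t-\sigma)^{-3/4}$, so for $0<t\le\tau$,
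\[
\|z(t)\|_r\le Ct^{-a}\|z(0)\|_q+C\|g\|_{L^\infty(0,\tau;L^2)}+CN\int_0^t(t-\sigma)^{-\frac58}\|z(\sigma)\|_r\dsig .
\]
By \eqref{weight}, the finite number $Y=\sup_{t\le\tau}t^ae^{-\mu t}\|z(t)\|_r$ satisfies
\[
Y\le C\big(\|z(0)\|_q+\|g\|_{L^\infty(0,\tau;L^2)}\big)+CN\mu^{-\frac14}Y.
\]
Choose $\mu=\mu(N)$ so large that the last term can be absorbed.
\end{proof}

We can now state the main results.

\begin{theorem}\label{thm:ex}
Let $p$ be Lipschitz continuous and satisfy \eqref{range}. Assume that
\[
\vv_0\in W^{2,2}_{\rm div}(\Omega),\qquad c_0\in W^{2,q}(\Omega),\qquad\ff\in L^\infty(I;W^{1,2}(\Omega)),\qquad\pa_t\ff\in L^2(Q_T).
\]
Then for some $T'\in(0,T)$, the system \eqref{mom}--\eqref{con} has a strong solution on $I'=[0,T']$ with
\begin{align*}
&\vv\in C(I';L^2(\Omega))\cap L^\infty(I';W^{1,s}_{\rm div}(\Omega))\cap L^{p^-}(I';W^{2,p^-}(\Omega)),\\
&c\in C(I';L^2(\Omega))\cap L^\infty(I';W^{2,q}(\Omega)),\\
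&\pa_t\vv\in L^\infty(I';L^2(\Omega)),\qquad\pa_tc\in L^\infty(I';L^q(\Omega)),\qquad\nabla\pi\in L^{p^-}(Q_{T'}).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:un}
Under the same assumptions, for each $\tau\in(0,T]$ there is at most one strong solution $(\vv,\nabla\pi,c)$ on $[0,\tau]$ with
\[
\vv\in L^\infty(0,\tau;W^{1,12/5}_{\rm div}(\Omega)),\qquad\pa_t\vv\in L^\infty(0,\tau;L^2(\Omega)),\qquad c\in L^\infty(Q_\tau).
\]
\end{theorem}

\begin{remark}
The existence theorem \cite[Theorem~2.4]{CKK} assumes $c_0\in W^{2,q_0}$ with $q_0\ge4$. It is contained in the case $q=4$ of Theorem~\ref{thm:ex}, because $s>\frac{12}5$, $p^->\frac75$ and $L^\infty(I';W^{2,4})\subset L^\infty(I';W^{1,4})\cap L^2(I';W^{2,2})$. The pressure bound proved there is $\nabla\pi\in L^{7/5}(Q_{T'})$. Every solution with the regularity listed in that theorem belongs to the class of Theorem~\ref{thm:un}, so the extra condition on $p^+$ in \cite[Theorem~2.5]{CKK} can be dropped.
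\end{remark}

\section{Galerkin approximation and uniform estimates}\label{sec:gal}

\subsection{Galerkin approximation for the delayed system}

Let $V_n$ be the space of real, divergence-free, mean-zero trigonometric polynomials of degree at most $n$, and let $P_n$ be the $L^2$-projection onto $V_n$. Then $\Delta V_n\subset V_n$ and $\|P_n\vv_0\|_{2,2}\le C\|\vv_0\|_{2,2}$. We study two problems separately. Given a divergence-free field $\bb$, the first is
\begin{equation}\label{linc}
\pa_tc+\dv(c\bb)-\Delta c=0,\qquad c(0)=c_0 .
\end{equation}
Given a continuous function $c$, the second is to find $\vv(t)\in V_n$ with $\vv(0)=P_n\vv_0$ and
\begin{equation}\label{gal}
(\pa_t\vv,\ph)+((\vv\cdot\nabla)\vv,\ph)+(\SSS(c,\DD\vv),\DD\ph)=(\ff,\ph)\qquad\text{for all }\ph\in V_n .
\end{equation}
Since $\ff\in C(I;L^2)$, this is an ordinary differential equation which is continuous in $t$ and smooth in $\vv$. The choice $\ph=\vv$ gives $\ddt\|\vv\|_2^2\le2\|\ff\|_2\|\vv\|_2$, so it has a unique $C^1$ solution on the whole interval on which $c$ is given. In Section~\ref{sec:steps} we shall couple the two problems by taking for $\bb$ a delayed copy of $\vv$.

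\subsection{A priori estimates}

We begin with the concentration.

\begin{lemma}\label{lem:c}
Let $0<\tau\le T$, and let $\bb$ be divergence-free with
\begin{equation}\label{drift}
\|\bb(t)\|_{12}\le N,\qquad\|\bb(t)-\bb(t')\|_2\le N|t-t'|\qquad(t,t'\in[0,\tau]).
\end{equation}
Then \eqref{linc} has exactly one solution in $C([0,\tau];L^2)\cap L^\infty(Q_\tau)$. It belongs to $C([0,\tau];C^1(\Omega))$, is locally Lipschitz in $\Omega\times(0,\tau]$, and satisfies
\begin{equation}\label{cbound}
\|c(t)\|_{1,\infty}+\|\pa_tc(t)\|_q+t^\alpha\|\pa_tc(t)\|_\infty\le K\qquad\text{for a.e. }t\in(0,\tau),
\end{equation}
where $K$ depends only on $N$ and the data.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:lin}. For existence, we solve
\begin{equation}\label{duh}
c(t)=e^{t\Delta}c_0-\int_0^te^{(t-\sigma)\Delta}(\bb\cdot\nabla c)(\sigma)\dsig
\end{equation}
in $C([0,\tau];C^1(\Omega))$, equipped with the norm $\sup_te^{-\mu t}\|c(t)\|_{1,\infty}$. We have $c_0\in W^{2,q}\subset C^1$, and \eqref{heat} gives
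\[
\|e^{(t-\sigma)\Delta}(\bb\cdot\nabla c)(\sigma)\|_{1,\infty}\le CN(t-\sigma)^{-\frac58}\|c(\sigma)\|_{1,\infty}.
\]
By \eqref{weight} with $a=0$, the integral operator in \eqref{duh} has norm at most $\frac12$ for large $\mu=\mu(N)$. Hence there is a solution, and $\|c(t)\|_{1,\infty}\le C(N)$.

For $0<\eta<\tau$, the increment $z(t)=c(t+\eta)-c(t)$ solves
\[
\pa_tz+\dv(z\bb)-\Delta z=g,\qquad g(t)=-\big(\bb(t+\eta)-\bb(t)\big)\cdot\nabla c(t+\eta),
\]
on $[0,\tau-\eta]$, and $\|g(t)\|_2\le C(N)\eta$. Moreover, \eqref{duh} and $e^{\eta\Delta}c_0-c_0=\int_0^\eta e^{\sigma\Delta}\Delta c_0\dsig$ yield
\[
\|z(0)\|_q\le\eta\|\Delta c_0\|_q+\int_0^\eta\|\bb\cdot\nabla c\|_q\dsig\le C(N)\eta .
\]
Lemma~\ref{lem:lin} now gives $\|z(t)\|_q+t^\alpha\|z(t)\|_\infty\le C(N)\eta$, which proves the remaining assertions.
\end{proof}

We turn to the velocity. For a solution of \eqref{gal}, let $w=\jb{\DD\vv}$ and
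\[
E=\|\pa_t\vv\|_2^2+\int_\Omega w^s\dx,\qquad\calI=\int_\Omega w^{p^--2}|\nabla\DD\vv|^2\dx,\qquad\calJ=\int_\Omega w^{p^--2}|\DD\pa_t\vv|^2\dx .
\]
Suppose that $c(0)=c_0$. At $t=0$, the choice $\ph=\pa_t\vv$ and \eqref{growth} give
\[
\|\pa_t\vv\|_2\le\|\ff\|_2+\|\vv\|_\infty\|\nabla\vv\|_2+C\|\nabla\DD\vv\|_2+C\|\nabla c_0\|_\infty\|w^{\frac65}\|_2 .
\]
Since $\vv(0)=P_n\vv_0$ is bounded in $W^{2,2}\subset W^{1,6}\subset L^\infty$, there is a constant $M$, \emph{depending only on the data}, such that
\begin{equation}\label{init}
E(0)\le M-1\qquad\text{for all }n .
\end{equation}

\begin{lemma}\label{lem:v}
For every $K$ there is a time $T'\in(0,T)$ with the following property. Let $0<\tau\le T'$, and let $c$ be continuous on $Q_\tau$ and locally Lipschitz for $t>0$, with $c(0)=c_0$ and \eqref{cbound}. Then, for every $n$, the solution of \eqref{gal} satisfies
\begin{equation}\label{vbound}
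\sup_{[0,\tau]}E\le M,\qquad\|\nabla^2\vv\|_{L^{p^-}(Q_\tau)}\le C(K).
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K$, but not on $n$ or $\tau$. By \eqref{gal}, the function $\pa_t\vv$, and hence $E$, is continuous on $[0,\tau]$ and locally absolutely continuous on $(0,\tau]$. Steps 1--3 concern almost every time at which $E\le M$. At such times $\|\nabla\vv\|_s\le C$ by Korn's inequality.

\smallskip
\emph{Step 1: interpolation.} Since $s-1\le p^-$, the function $w^{(s-1)/2}$ has squared $W^{1,2}$-norm at most $C(1+\calI)$. The embedding $W^{1,2}\subset L^6$ therefore gives
\[
\int_\Omega w^{s+(2s-3)}\dx\le C(1+\calI)^3=C\lambda^{2s-3},\qquad\text{where }\lambda:=(1+\calI)^{\frac3{2s-3}}\ge1+\calI .
\]
As $\int_\Omega w^s\dx\le M$ and $2s-3\ge1$, H\"older's inequality yields
\begin{equation}\label{interp}
\int_\Omega w^{s+\theta}\dx\le C\lambda^\theta\qquad(0\le\theta\le1).
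\end{equation}

\smallskip
\emph{Step 2: the spatial derivatives.} Take $\ph=-\Delta\vv$ in \eqref{gal} and integrate by parts. Since $\dv\vv=0$ and $\Delta\vv=2\dv\DD\vv$, we obtain
\[
\sum_k\big(\pa_k[\SSS(c,\DD\vv)],\pa_k\DD\vv\big)=(\nabla\ff,\nabla\vv)-\sum_k\big((\pa_k\vv\cdot\nabla)\vv,\pa_k\vv\big)-2(\DD\pa_t\vv,\DD\vv).
\]
By \eqref{coer} and $|\nabla p(c)|\le C$, the left side is at least $\kappa\calI-C$. On the right we use Korn's inequality in $L^3$, the Cauchy--Schwarz inequality with $4-p^-\le5-s$, and then \eqref{interp} with $\theta=3-s$ and $\theta=5-2s$:
\begin{equation}\label{Ibound}
1+\calI\le C\int_\Omega w^3\dx+C\calJ^{\frac12}\Big(\int_\Omega w^{5-s}\dx\Big)^{\frac12}\le C\lambda^{3-s}+C\calJ^{\frac12}\lambda^{\frac52-s}.
\end{equation}
Here $1+\calI=\lambda^{\frac{2s}3-1}$, so multiplication by $\lambda^{s-2}$ gives
\[
\lambda^{\frac{5s}3-3}\le C\lambda+C(\calJ\lambda)^{\frac12}\le C(\lambda+\calJ).
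\]
The exponent on the left exceeds $1$ precisely because $s>\frac{12}5$. By Young's inequality, it follows that
\begin{equation}\label{key}
\lambda\le\e\calJ+C_\e\qquad\text{for every }\e>0 .
\end{equation}

\smallskip
\emph{Step 3: the time derivative.} Since $2s-p^-\le s+1$, \eqref{interp} with $\theta=1$ and \eqref{key} show that, for every $\e>0$,
\begin{equation}\label{Y}
\ddt\int_\Omega w^s\dx\le s\int_\Omega w^{s-1}|\DD\pa_t\vv|\dx\le C(\calJ\lambda)^{\frac12}\le\e\calJ+C_\e .
\end{equation}
Next, differentiate \eqref{gal} in time and take $\ph=\pa_t\vv$. By \eqref{coer} and $|\pa_tp(c)|\le Ct^{-\alpha}$,
\[
\frac12\ddt\|\pa_t\vv\|_2^2+\kappa\calJ\le Ct^{-2\alpha}+\int_\Omega|\nabla\vv|\,|\pa_t\vv|^2\dx+\|\pa_t\ff\|_2\|\pa_t\vv\|_2 .
\]
Lemma~\ref{lem:conv} with $\omega=\jb{\nabla\vv}\ge w$ bounds the integral by $\e\calJ+C_\e$. Combining this with \eqref{Y} and fixing a small $\e$, we arrive at
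\begin{equation}\label{ode}
E'(t)+\kappa\calJ(t)\le\phi(t):=C\big(1+t^{-2\alpha}+\|\pa_t\ff(t)\|_2\big).
\end{equation}

\smallskip
\emph{Step 4: the choice of $T'$.} Since $2\alpha<1$, we can choose $T'\in(0,T)$ with $\int_0^{T'}\phi\,\mathrm dt<1$. If $E$ reached the value $M$ for the first time at some $t_0\le\tau$, then \eqref{init} and \eqref{ode} would give $E(t_0)<M$, which is absurd. Hence $E<M$ on $[0,\tau]$. Now \eqref{ode} bounds $\int_0^\tau\calJ\,\mathrm dt$, and \eqref{key} bounds $\int_0^\tau\calI\,\mathrm dt$. Finally, $|\nabla^2\vv|\le3|\nabla\DD\vv|$, and by distinguishing whether or not $|\nabla\DD\vv|\le w$ we see that
\[
|\nabla\DD\vv|^{p^-}\le w^{p^-}+w^{p^--2}|\nabla\DD\vv|^2 .
\]
This proves the second bound in \eqref{vbound}.
\end{proof}

\subsection{Application of the method of steps}\label{sec:steps}

The constants are chosen in the following order. By Korn's inequality and $W^{1,12/5}\subset L^{12}$, there is an $N$, depending only on $M$, such that $E\le M$ implies $\|\vv\|_{12}+\|\pa_t\vv\|_2\le N$. Take $K$ from Lemma~\ref{lem:c} for this $N$, and $T'$ from Lemma~\ref{lem:v} for this $K$.

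Let $h=T'/n$ and set $\vv_n(t)=P_n\vv_0$ for $t\le0$. We construct $(\vv_n,c_n)$ on $I'=[0,T']$ such that
\[
\vv_n\text{ solves \eqref{gal} with }c=c_n,\qquad c_n\text{ solves \eqref{linc} with }\bb(t)=\bb_n(t):=\vv_n(t-h).
\]
Suppose that $0\le k<n$ and that $\vv_n$ has been defined up to time $kh$ with $E\le M$; for $k=0$, the bound needed is given by \eqref{init}. Then $\bb_n$ is known on $[0,(k+1)h]$ and satisfies \eqref{drift} there. Lemma~\ref{lem:c} provides $c_n$ on this interval, and Lemma~\ref{lem:v} then provides $\vv_n$ on the same interval with $E\le M$. Both problems are uniquely solvable, so the new functions extend the old ones. After $n$ steps we obtain $(\vv_n,c_n)$ satisfying \eqref{cbound} and \eqref{vbound} on $I'$, uniformly in $n$.

\section{Proof of Theorem \ref{thm:ex}}\label{sec:limit}

By \eqref{vbound}, the sequence $\vv_n$ is bounded in $L^\infty(I';W^{1,s}_{\rm div})\cap L^{p^-}(I';W^{2,p^-})$ and $\pa_t\vv_n$ is bounded in $L^\infty(I';L^2)$. By \eqref{cbound}, the sequence $c_n$ is bounded in $C^{1/2}(Q_{T'})$. The Arzel\`a--Ascoli and Aubin--Lions theorems give a subsequence along which
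\[
\vv_n\to\vv\ \text{ in }C(I';L^2),\qquad\nabla\vv_n\to\nabla\vv\ \text{ a.e. in }Q_{T'},\qquad c_n\to c\ \text{ uniformly}.
\]
The limits take the initial values $\vv_0$ and $c_0$, and inherit the bounds \eqref{cbound} and \eqref{vbound}. Since $\|\bb_n(t)-\vv_n(t)\|_2\le Nh$, we also have $\bb_n\to\vv$ in $C(I';L^2)$.

It follows that $c$ solves \eqref{con} in the sense of distributions. Thus $\Delta c=\pa_tc+\vv\cdot\nabla c\in L^\infty(I';L^q)$, and so $c\in L^\infty(I';W^{2,q})$.

The stresses $\SSS(c_n,\DD\vv_n)$ and the convective terms $(\vv_n\cdot\nabla)\vv_n$ are bounded in $L^2(Q_{T'})$, because $|\SSS(c,\AAA)|\le2\nu_0|\AAA|$ and $\frac1{12}+\frac5{12}=\frac12$. Along a further subsequence they converge a.e., and hence in $L^1(Q_{T'})$ by Vitali's theorem. Therefore the limit satisfies the identity \eqref{gal} for a.e.\ $t$ and all $\ph\in\bigcup_kV_k$. Moreover, \eqref{growth}, applied on almost every line parallel to a coordinate axis, shows that
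\[
|\nabla[\SSS(c,\DD\vv)]|\le C|\nabla\DD\vv|+C\jb{\DD\vv}^{\frac65}\in L^{p^-}(Q_{T'}).
\]
Consequently
\[
\RR:=\ff-\pa_t\vv-(\vv\cdot\nabla)\vv+\dv\SSS(c,\DD\vv)\in L^{p^-}(Q_{T'}).
\]
For a.e.\ $t$, the field $\RR(t)$ has mean zero and is orthogonal to every $V_k$. Its Fourier coefficient at each frequency is therefore parallel to that frequency, which means that $\RR=\nabla\pi$ with $\pi=\Delta^{-1}\dv\RR$. This is \eqref{mom}, and the proof is complete.\qed

\section{Proof of Theorem \ref{thm:un}}\label{sec:unique}

Let $(\vv_1,c_1)$ and $(\vv_2,c_2)$ be two such solutions; constants may now depend on their norms. Put
\[
\uu=\vv_1-\vv_2,\qquad z=c_1-c_2,\qquad y(t)=\sup_{0\le\sigma\le t}\|\uu(\sigma)\|_2^2 .
\]
The field $\vv_1$ satisfies \eqref{drift} for some $N$, so $\nabla c_1$ is bounded by Lemma~\ref{lem:c}. Since $\pa_tz+\dv(z\vv_2)-\Delta z=-\uu\cdot\nabla c_1$ and $z(0)=0$, Lemma~\ref{lem:lin} gives
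\begin{equation}\label{zbound}
\|z(t)\|_\infty^2\le Ct^{-2\alpha}y(t).
\end{equation}

Next, let $\omega=1+|\nabla\vv_1|+|\nabla\vv_2|\in L^\infty(0,\tau;L^{12/5})$. Integrating \eqref{coer} along the segment from $(p(c_2),\DD\vv_2)$ to $(p(c_1),\DD\vv_1)$, on which $\jb\AAA\le\omega$, we find
\[
\big(\SSS(c_1,\DD\vv_1)-\SSS(c_2,\DD\vv_2)\big):\DD\uu\ge\kappa\,\omega^{p^--2}|\DD\uu|^2-C|z|^2\omega^{\frac{12}5}.
\]
We may test the difference of the momentum equations with $\uu$, because the time derivatives, the convective terms and the stresses all belong to $L^\infty(0,\tau;L^2)$. This gives
\[
\frac12\ddt\|\uu\|_2^2+\kappa\int_\Omega\omega^{p^--2}|\DD\uu|^2\dx\le\int_\Omega\omega|\uu|^2\dx+C\|z\|_\infty^2 .
\]
By Lemma~\ref{lem:conv} with $\e=\kappa$ and \eqref{zbound}, we conclude that
\[
y(t)\le C\int_0^t(1+\sigma^{-2\alpha})\,y(\sigma)\dsig .
\]
Since $2\alpha<1$, Gr\"onwall's inequality yields $\uu=0$. Then $z=0$ by \eqref{zbound}, and the pressure gradients agree by \eqref{mom}.\qed

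\section{Two-dimensional problem}\label{sec:2D}

In this section $\Omega=\R^2/\mathbb Z^2$, and we keep the definition $s=\min\{p^-+1,\frac52\}$. The existence part of the next theorem contains \cite[Theorem~6.1]{CKK}.

\begin{theorem}
In two dimensions, Theorem~\ref{thm:ex} holds for $1<p^-\le p(\cdot)\le p^+\le2$ and $q\in(2,4]$. So does Theorem~\ref{thm:un}, with $\frac{12}5$ replaced by any $m>2$.
\end{theorem}

\begin{proof}
We may assume that $2<m\le s$. Replace $\frac{12}5$ by $m$ and $\frac65$ by $\frac m2$ throughout, and set $\alpha=\frac1q<\frac12$. Lemma~\ref{lem:stress} only needs $m>2$. The embedding $W^{1,m}\subset L^\infty$ supplies the bounds for $\vv$ in $L^{12}$ and for $(\vv\cdot\nabla)\vv$ in $L^2$. The factor $\frac32$ in \eqref{heat} becomes $1$, which only weakens the singular kernels, and $W^{2,q}\subset C^1$ still holds. Two points remain.

In Lemma~\ref{lem:conv}, use $\|\omega\|_2\le N$ and $\frac1r=\frac12+\frac{2-p^-}4$. Then $r>\frac43$, so $W^{1,r}$ embeds compactly in $L^4$, and the proof goes through with $4$ in place of $\frac{24}7$.

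In Lemma~\ref{lem:v}, take $\lambda=1+\calI$. The embedding $W^{1,2}\subset L^{2s/(s-2)}$, applied to $w^{(s-1)/2}$, gives
\[
\int_\Omega w^{s+\frac s{s-2}}\dx\le C\lambda^{\frac s{s-2}},
\]
which again implies \eqref{interp}. Multiplying \eqref{Ibound} by $\lambda^{s-2}$, we get $\lambda^{s-1}\le C(\lambda+\calJ)$, and \eqref{key} follows because $s>2$. The rest of the argument is unchanged.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have reproved the existence theorem of \cite{CKK} by treating the concentration and the velocity separately. All that the velocity estimate requires of the index is that it be Lipschitz in space, with a time derivative in $L^2(0,T';L^\infty)$, and the heat semigroup supplies this. The same three preliminary lemmas give uniqueness in the whole range of existence.

The lower bound $p^->\frac75$ has not been improved. It is needed twice, in Lemma~\ref{lem:conv} and in \eqref{key}. The argument also relies on periodicity, through the test function $-\Delta\vv$, and does not cover no-slip boundary conditions.

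\end{document}
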